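\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{The Gaussian Multiple Access Wiretap Channel at All Powers:\\ A Sharp Converse from a Shared-Noise Entropy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Converses for the Gaussian multiple access wiretap channel (GMAC-WT) require an upper bound on $\mathsf h(X_1+N')+\mathsf h(X_2+N'')-\mathsf h(X_1+X_2+N)$ in a range of noise variances where the entropy power inequality does not apply. This paper determines the best dimension-free bound for all powers: it is achieved by time-sharing between two Gaussian inputs. Three results follow for the degraded GMAC-WT with eavesdropper gain $h$. For any number of transmitters and any $h$, a necessary and sufficient condition is given for the Tekin--Yener region to be the secrecy capacity region. For $h\le 1/2$, the largest secrecy rate of every coalition of transmitters is determined for all powers. For two transmitters, $h\le1/16$, and a power ratio between $h$ and $1/h$, the entire secrecy capacity region is determined at every signal-to-noise ratio. At low powers the Tekin--Yener region is strictly suboptimal, and the transmitters gain from synchronized bursts.
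\end{abstract}

\section{Introduction}

Tekin and Yener \cite{TY} introduced the degraded GMAC-WT, gave an achievable region $\cR$ based on Gaussian codebooks, and showed that its sum-rate is optimal. Chou and Yener \cite{CY} ask how selfish transmitters should share this channel. They compute what a coalition can secure against hostile outsiders, and use $\cR$ to decide which allocations are achievable. Two questions lie beneath this game. Is $\cR$ the set of all achievable allocations? How much can a coalition obtain when the outsiders help it?

Both questions turn on whether structured codes can hide one signal behind another better than Gaussian codes can. The contributions of this paper are the following. (i)~We solve the underlying entropy maximization for all parameters (Theorem~\ref{th:epi}). (ii)~For any number of transmitters, we characterize the channels for which $\cR$ is the secrecy capacity region (Theorem~\ref{th:iff}). (iii)~For $h\le1/2$ and all powers, we find the largest secrecy rate of every coalition (Theorem~\ref{th:coal}). A special case is the secrecy capacity of the degraded Gaussian wiretap channel with helpers. (iv)~For two transmitters with comparable powers and a weak eavesdropper, we find the whole region, including at the low powers where it exceeds $\cR$ (Theorem~\ref{th:two}). We do not obtain the whole region for all parameters; Section~\ref{sec:concl} states what is left.

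\subsection{Related work}

\emph{Related work on the GMAC-WT}: Achievable regions appear in \cite{TY,TY2,Xu}. The closest converse is due to Ekrem and Ulukus \cite{EU}, who derive an $n$-letter outer bound for two transmitters and relax it to bounds on the individual rates that are within half a bit of achievability. Our starting point \eqref{eq:nletter} is a bound of this type, and we evaluate it without loss. Bounds for the wiretap channel with a helper are given in \cite{Tang,FW}. For non-degraded channels, structured codes outperform Gaussian codes \cite{HY,XU}.

\emph{Other related work}: When the noise is shared by the summands, Courtade \cite{Cou} bounds the entropy of the sum from above, whereas we need a lower bound. The natural candidate, supermodularity of the entropy power, is false \cite{MG}. For the Gaussian interference channel, time-sharing between power levels is known to help \cite{Costa}, and so are non-Gaussian perturbations of a fixed Gaussian input \cite{AZ}. A low-power comparison with Gaussian inputs on subspaces, for a different functional, is proved in \cite[Lemma~4]{Wy}. Our proofs use score functions as in \cite{Stam} and the variance-drop idea of \cite{ABBN,MB}.

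\subsection{Organization of the paper}

Section~\ref{sec:aux} states the entropy inequality. Sections~\ref{sec:deg} and~\ref{sec:nondeg} apply it to degraded and non-degraded channels. Section~\ref{sec:concl} concludes. Longer proofs are in the appendices.

\subsection{Notation}

Logarithms are natural. For a random vector $W\in\mathbb R^n$ with differential entropy $\mathsf h(W)$, define $\HH(W)\triangleq\frac2n\mathsf h(W)-\log(2\pi e)$. Define $\langle U,W\rangle\triangleq\frac1n\E[U\cdot W]$ and $\|W\|^2\triangleq\langle W,W\rangle$. The process $(N_s)_{s\ge0}$ is a standard Brownian motion in $\mathbb R^n$, independent of all inputs, so that $\HH(N_s)=\log s$. Vectors are compared coordinatewise. For real numbers $(R_l)$, $R_{\cS}\triangleq\sum_{l\in\cS}R_l$.

\section{Auxiliary problem: sums with a shared Gaussian noise}\label{sec:aux}

\subsection{The Gaussian problem}

Fix $s_1,s_2\in(0,1]$. For $q,P\in\mathbb R_+^2$, define
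\[
f(q)\triangleq\log\frac{(s_1+q_1)(s_2+q_2)}{1+q_1+q_2},\qquad \bar f(P)\triangleq\sup\{\E_Q f(q):\E_Q q\le P\},
\]
where $Q$ ranges over the probability laws on $\mathbb R_+^2$. The function $f$ is nondecreasing and $\bar f$ is its upper concave envelope. A bar has the same meaning for other functions below.

\begin{lem}\label{lem:gauss}
Let $P_1,P_2>0$ and let $\mu$ be a supergradient of $\bar f$ at $P$. Then $\mu_1,\mu_2>0$, and the following hold.
\begin{enumerate}
\item[(i)] The function $f(q)-\mu\cdot q$ has exactly one maximizer $p$ with $p_1,p_2>0$, and
\begin{equation}\label{eq:stab}
(s_1+p_1)^2+(s_2+p_2)^2\le(1+p_1+p_2)^2 .
\end{equation}
\item[(ii)] It has at most one other maximizer $p'$. If $p'$ exists, then $p'_1p'_2=0$, $p'_l<p_l$ for $l=1,2$, and $p'_l=0$ whenever $s_l=1$.
\item[(iii)] A unique law $Q$ attains $\bar f(P)$. It has mean $P$ and puts mass $1-t$ on $p$ and $t$ on $p'$, for some $t\in[0,1)$.
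\end{enumerate}
\end{lem}
\begin{proof} See Appendix~\ref{app:gauss}. \end{proof}

\subsection{The inequality}

\begin{thm}\label{th:epi}
Let $s_1,s_2\in(0,1]$ and $n\ge1$. If $X_1,X_2\in\mathbb R^n$ are independent and $\|X_l\|^2\le P_l$, then
\begin{equation}\label{eq:main}
\HH(X_1+N_{s_1})+\HH(X_2+N_{s_2})-\HH(X_1+X_2+N_1)\le\bar f(P_1,P_2).
\end{equation}
\end{thm}
\begin{proof} See Appendix~\ref{app:epi}. \end{proof}

The bound is sharp for all parameters. It is approached as $n\to\infty$ by Gaussian vectors with variances $p$ on a fraction $1-t$ of the coordinates and $p'$ on the others. When $s_1+s_2\le1$, it follows from the entropy power inequality (EPI). The wiretap problem has $s_2=1$ and is never in this range.

The proof fixes the shapes of the inputs and maximizes a hypothetical violation of \eqref{eq:main} over the two powers and the two noise variances. At the maximum, the Fisher informations and the correlations between inputs and scores are tied to those of the Gaussian mixture $Q$. A variance-drop inequality shows that this is impossible.

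\section{Degraded GMAC-WT}\label{sec:deg}

\subsection{Model and known results}

Let $\cL\triangleq\{1,\dots,L\}$, $L\ge2$. The receiver and the eavesdropper observe
\[
Y=\sum_{l\in\cL}X_l+N_Y,\qquad Z=\sum_{l\in\cL}\sqrt{h_l}\,X_l+N_Z,
\]
where $N_Y,N_Z$ are standard Gaussian vectors in $\mathbb R^n$. The messages $M_l$ are independent and uniform, with rates $R_l$. Using private randomness, Transmitter $l$ maps $M_l$ to a codeword of energy at most $n\Gamma_l$, where $\Gamma_l>0$. A rate tuple is achievable if the error probability and $\frac1nI(M_1,\dots,M_L;Z)$ can both be made to vanish. The secrecy capacity region $\cC$ is the closure of the set of achievable tuples. In \cite{CY}, a transmitter with zero rate stays silent. This does not change $\cC$, which by convexity is the closure of its points with positive coordinates.

In this section $h_l=h\in(0,1)$ for all $l$. Define $\sigma\triangleq1/h$, $\tau\triangleq\sigma-1$, and
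\[
\phi(x,y)\triangleq\frac12\log\frac{(1+x)(\sigma+y)}{\sigma+x+y}.
\]
Then $2\phi(x,y)=f(hx,hy)-\log h$ with $(s_1,s_2)=(h,1)$, so Lemma~\ref{lem:gauss} applies to $\phi$. The region of \cite{TY} is
\[
\cR\triangleq\{R\in\mathbb R_+^L:R_{\cS}\le\phi(\Gamma_{\cS},\Gamma_{\cS^c}),\ \forall\cS\subseteq\cL\},
\]
and the secrecy sum-capacity is $\phi(\Gamma_{\cL},0)=\bar\phi(\Gamma_{\cL},0)$. Direct calculation shows that
\begin{equation}\label{eq:sign}
\text{for } y>0,\quad \phi(x+y,0)-\phi(x,y)\ \text{ has the sign of }\ \tau-x .
\end{equation}

We use the time-shared form of the scheme of \cite{TY,TY2}; see also \cite{Xu}. It holds for arbitrary gains $h_l$.

\begin{lem}\label{lem:ach}
Let $U$ take finitely many values. Given $U$, let $X_1,\dots,X_L$ be independent centered scalar Gaussian inputs, with $\E X_l^2\le\Gamma_l$. Then $\cC$ contains every $R\in\mathbb R_+^L$ such that, for all $\cT\subseteq\cL$ and with $X_{\cT}\triangleq(X_l)_{l\in\cT}$,
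\[
R_{\cT}\le I(X_{\cT};Y|X_{\cT^c},U)-I(X_{\cT};Z|U).
\]
\end{lem}
\begin{proof} See Appendix~\ref{app:ach}. \end{proof}

\subsection{Outer bound and optimality of $\cR$}

For a coalition $\cS$, define $w(\cS)\triangleq\max_{R\in\cC}R_{\cS}$. It is the counterpart, for helpful outsiders, of the value $v(\cS)$ of \cite{CY}.

\begin{thm}\label{th:outer}
For all $h\in(0,1)$, all powers, and all $\cS\subseteq\cL$, we have $w(\cS)\le\bar\phi(\Gamma_{\cS},\Gamma_{\cS^c})$.
\end{thm}
\begin{proof}
Let $X'$ and $X''$ be the centered sums of the codewords in $\cS$ and in $\cS^c$. By independence, $\|X'\|^2\le\Gamma_{\cS}$ and $\|X''\|^2\le\Gamma_{\cS^c}$. Let $M$ be the messages of $\cS$ and $A\triangleq X'+N_1$. Rescale the eavesdropper's output to $Z=X'+X''+N_\sigma$. Then
\begin{subequations}
\begin{align}
nR_{\cS}-o(n)&\le I(M;A)-I(M;Z)\label{eq:c1}\\
&\le I(X';A)-I(X';Z)\label{eq:c2}\\
&=\tfrac n2\left[\HH(X'+N_1)+\HH(X''+N_\sigma)-\HH(X'+X''+N_\sigma)\right],\label{eq:nletter}
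\end{align}
\end{subequations}
where \eqref{eq:c1} follows from Fano's inequality and secrecy. For \eqref{eq:c2}, the Markov chain $M-X'-A-Z$ shows that the two sides are $I(M;A|Z)$ and $I(X';A|Z)$. Multiply all vectors by $\sqrt h$ and apply Theorem~\ref{th:epi} with $(s_1,s_2)=(h,1)$.
\end{proof}

\begin{lem}\label{lem:low}
Let $\emptyset\ne\cS\subsetneq\cL$, and let $(x,y)\in\mathbb R_+^2$ be random, finitely valued, with mean at most $(\Gamma_{\cS},\Gamma_{\cS^c})$. Then
\[
w(\cS)\ge r\triangleq\min\{\E\phi(x,y),\E\phi(x+y,0)\}.
\]
\end{lem}
\begin{proof}
Take $U=(x,y)$. Split the power $x$ and the rate $r$ within $\cS$, and the power $y$ within $\cS^c$, in proportion to the $\Gamma_l$. Give rate zero to $\cS^c$. For $\cT\subseteq\cL$, let $a=\Gamma_{\cT\cap\cS}/\Gamma_{\cS}$ and $b=\Gamma_{\cT\setminus\cS}/\Gamma_{\cS^c}$. Lemma~\ref{lem:ach} requires
\[
ar\le\E\,\phi\big(ax+by,(1-a)x+(1-b)y\big).
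\]
The right-hand side is concave in $(a,b)\in[0,1]^2$, and the inequality holds at the four corners.
\end{proof}

\begin{thm}\label{th:iff}
We have $\cC=\cR$ if and only if $\bar\phi(\Gamma_{\cS},\Gamma_{\cS^c})=\phi(\Gamma_{\cS},\Gamma_{\cS^c})$ for every $\emptyset\ne\cS\subsetneq\cL$ with $\Gamma_{\cS}<\tau$.
\end{thm}
\begin{proof}
Assume the condition. Theorem~\ref{th:outer} gives the constraints of $\cR$ for $\cS=\cL$ and for $\Gamma_{\cS}<\tau$. By \eqref{eq:sign}, the others follow from the sum-rate constraint.

Assume that the condition fails for $\cS$. Draw $(x,y)$ from the optimal law of Lemma~\ref{lem:gauss} with probability $\epsilon$, and let it equal $(\Gamma_{\cS},\Gamma_{\cS^c})$ otherwise. For small $\epsilon>0$, \eqref{eq:sign} gives $\E\phi(x+y,0)>\E\phi(x,y)>\phi(\Gamma_{\cS},\Gamma_{\cS^c})$. Lemma~\ref{lem:low} then yields a point of $\cC\setminus\cR$.
\end{proof}

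Under the condition of Theorem~\ref{th:iff}, the achievable allocations in the core of the game of \cite{CY}, without external jammer, are exactly those in $\cR$.

\subsection{The largest rate of a coalition}

\begin{lem}\label{lem:half}
Let $h\le1/2$ and apply Lemma~\ref{lem:gauss} to $\phi$. If the second maximizer exists, then the interior maximizer $(x,y)$ satisfies $x\le1/\tau$.
\end{lem}
\begin{proof} See Appendix~\ref{app:half}. \end{proof}

\begin{thm}\label{th:coal}
Let $h\le1/2$. For all powers and all $\cS\subseteq\cL$,
\[
w(\cS)=\min\{\bar\phi(\Gamma_{\cS},\Gamma_{\cS^c}),\ \phi(\Gamma_{\cL},0)\}.
\]
\end{thm}
\begin{proof}
The upper bound follows from Theorem~\ref{th:outer}. The lower bound is known for $\cS=\cL$. For $\emptyset\ne\cS\subsetneq\cL$, use the optimal law in Lemma~\ref{lem:low}. If $t=0$, this gives the claim. If $t>0$, both atoms have $x\le1/\tau\le\tau$ by Lemma~\ref{lem:half}, so $r=\bar\phi(\Gamma_{\cS},\Gamma_{\cS^c})$ by \eqref{eq:sign}.
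\end{proof}

At most two time slots are needed. Everyone transmits in the first, and the outsiders are silent in the second. Theorem~\ref{th:iff} also has the following explicit consequences.

\begin{cor}\label{cor}
Let $h\in(0,1)$. If $\min_l\Gamma_l\ge\min\{\tau,1/\tau\}$, then $\cC=\cR$. If some $\emptyset\ne\cS\subsetneq\cL$ satisfies $\Gamma_{\cS}<\tau$ and $2\Gamma_{\cS}(\Gamma_{\cS^c}+\tau)<1$, then $\cC\ne\cR$.
\end{cor}
\begin{proof}
Consider the first claim. If $\tau\le1$, the condition of Theorem~\ref{th:iff} is vacuous. If $\tau>1$, then $t>0$ would force $\Gamma_{\cS}<1/\tau$ by Lemma~\ref{lem:half}. For the second claim, $\bar\phi(x,y)=\phi(x,y)$ with $x,y>0$ forces $t=0$, and \eqref{eq:stab} then reads $2x(y+\tau)\ge1$.
\end{proof}

\begin{rem}
The gain over $\cR$ is of first order in the power. Let $\Gamma_{\cL}\to0$ with $\Gamma_{\cS^c}/\Gamma_{\cS}\to\infty$, and let everyone transmit during a fraction $\sqrt{\Gamma_{\cS}\Gamma_{\cS^c}}$ of the time. The burst powers satisfy $x\to0$ and $y\to\infty$, so Lemma~\ref{lem:low} gives $w(\cS)\sim\Gamma_{\cS}/2$, which is the capacity without secrecy. The region $\cR$ gives only $(1-h+o(1))\Gamma_{\cS}/2$.
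\end{rem}

\subsection{A capacity region at every signal-to-noise ratio}

\begin{thm}\label{th:two}
Let $L=2$, $h\le1/16$, and $h\le\Gamma_1/\Gamma_2\le1/h$. Then $\cC$ is the set of $(R_1,R_2)\in\mathbb R_+^2$ such that
\begin{equation}\label{eq:ts}
R_1\le\E\phi(x,y),\qquad R_2\le\E\phi(y,x),\qquad R_1+R_2\le\E\phi(x+y,0)
\end{equation}
for some random $(x,y)\in\mathbb R_+^2$ with mean at most $(\Gamma_1,\Gamma_2)$.
\end{thm}
\begin{proof} See Appendix~\ref{app:two}. \end{proof}

By Corollary~\ref{cor}, this region is strictly larger than $\cR$ at all sufficiently low powers.

\section{Non-degraded GMAC-WT with two transmitters}\label{sec:nondeg}

The proof of Theorem~\ref{th:outer} places no condition on the gains of the outsiders. This gives an exact result for unequal gains.

\begin{prop}
Let $L=2$, $0<h_1\le1/2$, $0<h_2\le1-h_1$, and $h_2(1+\Gamma_1)\le1$. Define $\phi$ with $h=h_1$. For every $\Gamma_2>0$,
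\[
\max_{R\in\cC}R_1=\bar\phi(\Gamma_1,h_2\Gamma_2/h_1).
\]
\end{prop}
\begin{proof}
The converse is the proof of Theorem~\ref{th:outer} with $X''$ multiplied by $\sqrt{h_2/h_1}$. For achievability, draw $(x,y)$ from the optimal law and use the powers $(x,h_1y/h_2)$ in Lemma~\ref{lem:ach}, with $R=(\E\phi(x,y),0)$. The constraint for $\{1\}$ holds with equality, and the one for $\{2\}$ holds because $h_2\le1$. The constraint for $\{1,2\}$ holds if $h_2(1+x)\le1$ at each atom. This is the case because $x\le\max\{\Gamma_1,h_1/(1-h_1)\}$ by Lemma~\ref{lem:half}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Theorem~\ref{th:epi} evaluates each $n$-letter constraint of the degraded GMAC-WT exactly. This decides, for every such channel, whether $\cR$ is the capacity region. When it is not, different constraints can call for different power schedules, and their weighted sums must be bounded jointly. We have done so only under the assumptions of Theorem~\ref{th:two}. We expect time-shared Gaussian codes to be optimal for all degraded channels, but we have not proved it. The value of $w(\cS)$ for $h>1/2$ also remains open in part of the low-power range.

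\appendices

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

The laws with mean at most $P$ form a weakly compact set. Since $f$ grows logarithmically, $\E_Qf$ is continuous on this set, and an optimal law exists. We have $\mu\ge0$ and
\begin{equation}\label{eq:plane}
f(q)\le\bar f(P)+\mu\cdot(q-P).
\end{equation}
Since $f(q)\le\log(s_2+q_2)$, strictly if $q_2>0$, we have $\bar f(P)<\log(s_2+P_2)$. If $\mu_1=0$, this contradicts \eqref{eq:plane} with $q_2=P_2$ and $q_1\to\infty$. Hence $\mu_1>0$, and likewise $\mu_2>0$. By \eqref{eq:plane}, every optimal law has mean $P$ and is supported on maximizers of $f(q)-\mu\cdot q$.

At a maximizer $q$, with $j\triangleq1/(1+q_1+q_2)$, the first-order conditions give
\begin{equation}\label{eq:kkt}
s_l+q_l=\max\{s_l,1/(\mu_l+j)\},\qquad l=1,2.
\end{equation}
The maximizers are therefore totally ordered, and any two on the boundary lie on a common axis. On the $q_l$-axis, $f$ is strictly concave if $s_l<1$ and constant if $s_l=1$. So there is at most one boundary maximizer $p'$, and $p'_l=0$ if $s_l=1$. Since $P_1,P_2>0$, there is also an interior maximizer $p$. By \eqref{eq:kkt}, $p'_l<p_l$ for both $l$.

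At any interior maximizer the Hessian of $f$ is negative semidefinite, which is \eqref{eq:stab}. Moreover $j$ solves
\[
G(j)\triangleq\frac j{\mu_1+j}+\frac j{\mu_2+j}-(s_1+s_2-1)j=1,
\]
and $jG'(j)=1-j^2\sum_l(s_l+p_l)^2\ge0$. As $G$ is strictly concave, there is only one such $j$. Thus $p$ is unique, and the mean determines $t$.

\section{Proof of Theorem~\ref{th:epi}}\label{app:epi}

\subsection{Preliminaries}

Let $W$ be a finite Gaussian mixture with density $g$, and let $\rho_W\triangleq-\nabla\log g(W)$. We use the following standard facts. First, $\E[W\rho_W^T]=I$. Second, if $W'$ is such a mixture and $W-W'$ is independent of $W'$, then $\E[\rho_{W'}|W]=\rho_W$. In particular, for $W=X+N_s$ and $s'\le s$,
\[
\E[N_{s'}|W]=s'\rho_W,\qquad \langle X,\rho_W\rangle=1-s\|\rho_W\|^2,\qquad \E[\rho_W\rho_W^T]\preceq I/s.
\]
Third, for $W=\sqrt P\,U+X+N_s$ with independent summands, differentiation under the integral gives
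\begin{equation}\label{eq:deriv}
\frac{\partial\HH(W)}{\partial s}=\|\rho_W\|^2,\qquad \frac{\partial\HH(W)}{\partial\log P}=\langle\sqrt P\,U,\rho_W\rangle.
\end{equation}

\begin{lem}\label{lem:drop}
Let $X_1,X_2$ be independent and let $\xi$ be a centered square-integrable function of $X_1+X_2+N_s$. Define $\kappa\triangleq\|\xi\|^2-\|\E[\xi|X_2,N_s]\|^2$ and $m(s')\triangleq\|\E[\xi|N_{s'}]\|^2$. For $s'\le s$,
\begin{align*}
\|\E[\xi|X_1+N_{s'}]\|^2&\le\kappa+m(s'),\\
\|\E[\xi|X_2+N_{s'}]\|^2&\le\|\xi\|^2-\kappa-m(s)+m(s').
\end{align*}
Moreover $m(s)\le\|\xi\|^2-\kappa$ and $m(s')\le(s'/s)\,m(s)$. If $\xi$ is uncorrelated with $N_s$, then $m(s')\le(s'/s)^2m(s)$.
\end{lem}
\begin{proof}
Take the orthogonal (Hoeffding) decomposition of $\xi$ in the independent variables $X_1$, $X_2$, $N_{s'}$, $N_s-N_{s'}$. The components that involve $X_1$ have total squared norm $\kappa$. Those that involve $N_s-N_{s'}$ and neither input have total squared norm $m(s)-m(s')$. Conditioning on $(X_1,N_{s'})$, on $(X_2,N_{s'})$, and on the noise alone gives the first three inequalities. Conditioning on $N_{s'}$ multiplies the squared norm of the degree-$k$ Hermite component of $\E[\xi|N_s]$ by $(s'/s)^k$. The degree-zero component vanishes, and so does the degree-one component in the last case.
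\end{proof}

\subsection{A maximal violation}

We may center the inputs. The map $X\mapsto\HH(X+N_s)$ is continuous in $L^2$ \cite{PW}. By conditioning each input on finer and finer finite partitions, we may therefore assume that both have finite support.

The EPI and the maximum entropy bound give $\HH(X_1+N_{s_1})-\HH(X_1+N_1)\le\log\frac{s_1+P_1}{1+P_1}$. Hence the left-hand side $F$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:b1}
F\le f(P_1,0)+\log(1+P_2/s_2),
\end{equation}
and symmetrically. This settles the case where an input is zero. Otherwise, write $X_l=\sqrt{P_l}\,U_l$ with $\|U_l\|=1$. Fix $U_1,U_2$, and regard $D\triangleq F-\bar f(P)$ as a function of
\[
\theta=(P_1,P_2,s_1,s_2)\in(0,\infty)^2\times(0,1]^2 .
\]
Suppose that $D(\theta)\ge\epsilon>0$ for some $\theta$. We show that all such $\theta$ lie in a compact subset of this domain.

If $s_1+s_2\le1$, let $q_l\triangleq\exp\HH(X_l+N_{s_l})-s_l\in[0,P_l]$. The EPI gives $F\le f(q)$, so $D\le0$. Thus $s_1+s_2>1$. If $s_1<1$, lowering $s_2$ to $1-s_1$ does not increase $\bar f$, and by \eqref{eq:deriv} it lowers $F$ by at most $-\log(1-s_1)$. So $D\le-\log(1-s_1)$. This bounds $s_1$, and likewise $s_2$, away from zero. By \eqref{eq:b1}, $P_1$ and $P_2$ are then bounded away from zero.

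Next, $F\le\HH(X_2+N_{s_2})\le\min\{C_0,\log(s_2+P_2)\}$, where $C_0$ depends only on the sizes of the supports. Since $\bar f\ge f$,
\[
D\le\min\{C_0-\log(s_2+P_2),0\}+\log\big(1+(1+P_2)/P_1\big).
\]
If $P_1\ge\max\{1,P_2\}$, this bounds first $P_2$ and then $P_1$. The case $P_2\ge\max\{1,P_1\}$ is symmetric.

Finally, $\bar f(P)$ is the maximum of $\E f(P_1T_1,P_2T_2)$ over the weakly compact set of laws of $(T_1,T_2)\ge0$ with $\E T_l\le1$. The derivatives of the integrand in $s_l$ and $\log P_l$ are continuous and, locally in $\theta$, bounded. The maximizing law is unique by Lemma~\ref{lem:gauss}. By Danskin's theorem \cite{Dan}, $\bar f$ is continuous in $\theta$, and its partial derivatives are obtained by holding the maximizing law fixed.

It follows that $D$ attains a positive maximum. From now on $\theta$ is a maximum point, and $Q,p,p',t$ are given by Lemma~\ref{lem:gauss} at $\theta$.

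\subsection{First-order conditions}

Let the index $0$ denote the sum: $X_0\triangleq X_1+X_2$, and likewise $P_0,q_0,p_0,p'_0$. Let $s_0\triangleq1$. For $j=0,1,2$, define
\begin{gather*}
W_j\triangleq X_j+N_{s_j},\quad\rho_j\triangleq\rho_{W_j},\quad J_j\triangleq\|\rho_j\|^2,\quad\varepsilon_j\triangleq J_j-\E_Q\frac1{s_j+q_j},\\
V_j\triangleq s_j+p_j,\quad V'_j\triangleq s_j+p'_j,\quad\delta_j\triangleq V_j/V'_j-1 .
\end{gather*}
If $t=0$, terms involving $p'$ are omitted.

By \eqref{eq:deriv}, optimality in $s_l$ gives $\varepsilon_l\ge0$, with equality if $s_l<1$. In particular $s_l\varepsilon_l=\varepsilon_l$. Optimality in $P_l$ gives
\[
\langle X_l,\rho_l-\rho_0\rangle=\E_Q\Big[\frac{q_l}{s_l+q_l}-\frac{q_l}{1+q_0}\Big].
\]
Using $\langle X_j,\rho_j\rangle=1-s_jJ_j$, and then summing over $l$, we obtain
\begin{equation}\label{eq:match}
\langle X_l,\rho_0\rangle=\E_Q\frac{q_l}{1+q_0}-\varepsilon_l,\qquad\varepsilon_0=\varepsilon_1+\varepsilon_2 .
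\end{equation}

Define $\xi_j\triangleq V_j\rho_j-W_j$, $a_j\triangleq\|\xi_j\|^2$, and $c_l\triangleq\langle\xi_l,\xi_0\rangle$. The score identities give
\[
a_j=V_j^2J_j-2V_j+s_j+P_j,\qquad c_l=p_lV_0J_0-V_0\langle X_l,\rho_0\rangle+P_l-p_l .
\]
Thus $c_1+c_2=a_0$. Since $Q$ has mean $P$, \eqref{eq:match} gives
\begin{equation}\label{eq:ac}
a_j=t\delta_j^2V'_j+V_j^2\varepsilon_j,\qquad c_l=t\delta_l\delta_0V'_l+V_0(p_l\varepsilon_0+\varepsilon_l).
\end{equation}

The inputs are bounded, so $\xi_j$ equals $(p_j/s_j)W_j$ plus a bounded continuous function of $W_j$. Hence $a_j>0$, and $\xi_0$ has no nonzero period as a function of $W_0$. Apply Lemma~\ref{lem:drop} to $\xi_0$. We have $\kappa>0$, since otherwise the difference of two support points of $X_1$ would be a period. With $\pi_l\triangleq\|\E[\xi_0|W_l]\|^2$, the lemma gives $\pi_1\le\kappa+s_1m(1)$ and $\pi_2\le a_0-\kappa-(1-s_2)m(1)$. Therefore
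\begin{equation}\label{eq:key}
(1-s_2)\pi_1+s_1\pi_2\le s_1a_0-(s_1+s_2-1)\kappa<s_1a_0 .
\end{equation}
The same holds with the indices $1$ and $2$ exchanged. By Cauchy--Schwarz, we also have $c_l^2\le a_l\pi_l$.

\subsection{The case $s_1=s_2=1$}

Here \eqref{eq:key} gives $\pi_1,\pi_2<a_0$. From $a_0=c_1+c_2$, we get
\begin{equation}\label{eq:tri}
\sqrt{a_0}<\sqrt{a_1}+\sqrt{a_2}.
\end{equation}
If $t=0$, then \eqref{eq:ac} and Cauchy--Schwarz give $V_0^2\varepsilon_0<(V_1^2+V_2^2)\varepsilon_0$, which contradicts \eqref{eq:stab}.

If $t>0$, then $p'=0$ and $a_j=tp_j^2+V_j^2\varepsilon_j$. By \eqref{eq:tri}, $a_0/p_0<a_1/p_1+a_2/p_2$, that is,
\begin{equation}\label{eq:both}
\frac{V_0^2}{p_0}(\varepsilon_1+\varepsilon_2)<\frac{V_1^2}{p_1}\varepsilon_1+\frac{V_2^2}{p_2}\varepsilon_2 .
\end{equation}
Let $r\triangleq p_1p_2/V_0$. Since $\mu_l=1/V_l-1/V_0$, the equality $f(p)-f(0)=\mu\cdot p$ reads
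\[
1+\frac1{V_0}=\frac{(1+r)\log(1+r)}r .
\]
The right-hand side is at most $1+r/2$, so $p_1p_2\ge2$. Hence $V_0^2/p_0-V_l^2/p_l=(p_0-p_l)\big(1-1/(p_0p_l)\big)>0$ for both $l$. This contradicts \eqref{eq:both}.

\subsection{The case $\min\{s_1,s_2\}<1$}

Some $\varepsilon_l$ vanishes while $a_l>0$, so $t>0$. By Lemma~\ref{lem:gauss}(ii), we can label the inputs so that $p'_1=0$ and $s_2<1$. Then $\varepsilon_2=0$ and $\varepsilon_0=\varepsilon_1$.

Let $k_l\triangleq\delta_0/\delta_l$, and insert $\pi_l\ge2k_lc_l-k_l^2a_l$ and \eqref{eq:ac} into \eqref{eq:key}. The terms in $t$ cancel, because $(1-s_2)V'_1+s_1V'_2=s_1V'_0$. What remains is a multiple of $\varepsilon_1$, and the inequality is strict. Hence $\varepsilon_1>0$, so $s_1=1$. Dividing by $V_0^2\varepsilon_1$ gives
\begin{equation}\label{eq:C}
C\triangleq\frac{2k_2p_2}{V_0}-1+(1-s_2)\frac{k_1V_1}{V_0}\Big(2-\frac{k_1V_1}{V_0}\Big)<0 .
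\end{equation}
We finish by showing that $C>0$, using only that $p$ and $p'$ both maximize $f(q)-\mu\cdot q$.

Define $\eta_j\triangleq1-V'_j/V_j\in(0,1)$, so that $\delta_j=\eta_j/(1-\eta_j)$, and
\[
z\triangleq\eta_1+\eta_2-\eta_0,\quad u\triangleq\eta_0-\eta_1,\quad v\triangleq\eta_0-\eta_2,\quad T\triangleq e^{-z}-1+z .
\]
Then $\eta_1=z+v$ and $\eta_2=z+u$. Also $z=\mu\cdot(p-p')>0$, so $0<T<z^2/2$. The equality $f(p)-f(p')=z$ gives
\begin{equation}\label{eq:tie}
(1-\eta_1)(1-\eta_2)=(1-\eta_0)e^{-z},\quad\text{equivalently}\quad uv=(1-\eta_0)T .
\end{equation}

Let $K\triangleq1/V'_0-1/V_0=\eta_0/V'_0$, and recall that $V'_1=1$. The conditions $\nabla f(p')\le\mu=\nabla f(p)$ say that
\[
\alpha\triangleq K-\eta_1\ge0,\qquad\beta\triangleq KV'_2-\eta_2\ge0 .
\]
Since $V'_0\ge1$, we have $\alpha\le u$. With \eqref{eq:tie}, this shows that $u,v>0$. From $s_2=V'_1+V'_2-V'_0$ and $1-s_2=V'_0-V'_2$, we get
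\[
Ks_2=z+\alpha+\beta,\qquad K(1-s_2)=v-\beta .
\]
Moreover $k_1V_1/V_0=K/\eta_1$, $k_2/V_0=K(1-\eta_2)/\eta_2$, and $p_2=V_2-s_2$. Substituting in \eqref{eq:C} yields
\begin{equation}\label{eq:C2}
\eta_1\eta_2C=\eta_1\eta_2(1+2\beta)-2\eta_1(1-\eta_2)(z+\alpha)+\eta_2(v-\beta)(1-\alpha/\eta_1).
\end{equation}

Multiplying $V_0-V'_0=\sum_l(V_l-V'_l)$ by $K$ gives $\eta_0\delta_0=(\eta_1+\alpha)\delta_1+(\eta_2+\beta)\delta_2$, that is,
\[
\alpha\delta_1+\beta\delta_2=\frac1{1-\eta_0}-\frac1{1-\eta_1}-\frac1{1-\eta_2}+1+z .
\]
Multiply this by $(1-\eta_1)(1-\eta_2)=1-\eta_0-z+\eta_1\eta_2$ and use \eqref{eq:tie} in the first term on the right:
\begin{equation}\label{eq:rel}
\alpha\eta_1(1-\eta_2)+\beta\eta_2(1-\eta_1)=T-z^2-z\eta_0+(1+z)\eta_1\eta_2 .
\end{equation}
We conclude that
\begin{subequations}
\begin{align}
\eta_1\eta_2C&=z^2-2T+zu+\beta\eta_2(1+\alpha/\eta_1)-\alpha v\eta_2/\eta_1\label{eq:f1}\\
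&\ge z^2-2T+u\,(z\eta_1-v\eta_2)/\eta_1\label{eq:f2}\\
&=z^2-2T+u\,(z^2-uv)/\eta_1>0,\label{eq:f3}
\end{align}
\end{subequations}
where \eqref{eq:f1} follows by eliminating $\alpha\eta_1(1-\eta_2)$ from \eqref{eq:C2} with \eqref{eq:rel}, \eqref{eq:f2} uses $\beta\ge0$ and $0\le\alpha\le u$, and \eqref{eq:f3} uses $uv<T<z^2/2$. This contradicts \eqref{eq:C}. Hence $D\le0$ everywhere.

\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

The set function $g(\cT)\triangleq I(X_{\cT};Z|U)$ is supermodular. By assumption it is at most the submodular function $b(\cT)\triangleq I(X_{\cT};Y|X_{\cT^c},U)-R_{\cT}$, and both vanish at $\emptyset$. Frank's sandwich theorem \cite{Frank} then gives $R'\in\mathbb R^L$ with $g(\cT)\le R'_{\cT}\le b(\cT)$ for all $\cT$. Lower the coordinates of $R'$ until each $l$ belongs to a set with $R'_{\cT}=g(\cT)$. Such sets are closed under union, so $R'_{\cL}=g(\cL)$. It follows that
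\[
0\le R'_{\cT}\le g(\cL)-g(\cT^c)=I(X_{\cT};Z|X_{\cT^c},U).
\]

Use random Gaussian codebooks along a public sequence of values of $U$, with the usual power back-off. Give Transmitter $l$ a message of rate $(1-\epsilon)R_l$ and a private random index of rate $(1-\epsilon)R'_l$. By the multiple access coding theorem, the receiver decodes everything, and the eavesdropper could decode the indices if it knew the messages. By Fano's inequality, the leakage averaged over codebooks is at most $ng(\cL)-n(1-\epsilon)R'_{\cL}+o(n)=\epsilon ng(\cL)+o(n)$. Let $\epsilon\to0$.

\section{Proof of Lemma~\ref{lem:half}}\label{app:half}

Since $s_2=1$, the second maximizer has the form $(x',0)$. Let $V\triangleq\sigma+x+y$, $V'\triangleq\sigma+x'$, and $\Delta\triangleq V-V'>0$. The conditions $\nabla\phi(x',0)\le\nabla\phi(x,y)$ read
\begin{equation}\label{eq:k12}
(x-x')V\le\frac{\Delta(1+x)(1+x')}{V'},\qquad x'V\Big(1+\frac y\sigma\Big)\le xV'.
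\end{equation}
As $1+x\le V$, the first inequality gives $y=\Delta-(x-x')\ge\Delta\tau/V'$. As $\tau\ge1$ and $V\ge\sigma$, we get $yV/\sigma\ge\Delta/V'$. The second inequality then gives
\[
(x-x')V=x\Delta+xV'-x'V\ge x\Delta+x'\Delta/V'.
\]
Comparing with the first inequality in \eqref{eq:k12}, we find $xV'+x'\le(1+x)(1+x')$, which is $x\tau\le1$.

\section{Proof of Theorem~\ref{th:two}}\label{app:two}

\subsection{Reduction to weighted sums}

The triples of right-hand sides in \eqref{eq:ts} form a compact convex set. They can be approximated with finitely valued $(x,y)$, so Lemma~\ref{lem:ach} gives achievability.

By separation, it suffices for the converse to bound each nonnegative combination of $R_1$, $R_2$, and $R_1+R_2$ by the maximum of the same combination of the right-hand sides. Since $\phi(x,y)+\phi(y,x)\ge\phi(x+y,0)$, any weight common to $R_1$ and $R_2$ can be moved to $R_1+R_2$. By symmetry and the sum-rate bound, it remains to show, for $\lambda\ge0$, that
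\begin{equation}\label{eq:goal}
2R_1+2\lambda(R_1+R_2)\le\bar\Psi(\Gamma_1,\Gamma_2),\qquad\Psi(x,y)\triangleq2\phi(x,y)+2\lambda\phi(x+y,0).
\end{equation}

By Lemmas~\ref{lem:gauss} and~\ref{lem:half}, the tangent plane of $\phi$ at a point with $x>1/\tau$ and $y>0$ lies strictly above $\phi$ elsewhere. Thus Theorem~\ref{th:outer} gives \eqref{eq:goal} when $\Gamma_1>1/\tau$. Assume $\Gamma_1\le1/\tau$, and let $\mu\ge0$ be a supergradient of $\bar\Psi$ at $(\Gamma_1,\Gamma_2)$.

\subsection{A lower bound on $\mu_1\mu_2$}

An optimal law exists and is supported on maximizers of $\Psi-\mu_1x-\mu_2y$. Its mean is $(\Gamma_1,\Gamma_2)$, because $\Psi$ increases strictly in $x$, and in $y$ when $x>0$. The first-order conditions have the form \eqref{eq:kkt}, with one number in place of $j$ for both coordinates, so the maximizers are totally ordered. Hence one of them is interior and dominates those on the boundary.

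An interior maximizer with $x>1/\tau$ would be the only maximizer, by the tangent plane property and the concavity of $\phi(\cdot,0)$. This would contradict $\Gamma_1\le1/\tau$. So all maximizers have $x\le1/\tau$. Since $\Gamma_2\le\sigma\Gamma_1$, one of them has $x>0$ and $y\le\sigma x$. At this point $V\triangleq\sigma+x+y\le\sigma+(1+\sigma)/\tau\le1.08\,\sigma$.

Let $g(P)\triangleq2\phi(P,0)$ and $P=x+y$. Then
\[
\mu_1=\frac1{1+x}-\frac1V+\lambda g'(P)\ge1-2h .
\]
Move to $(x+d,y+V)$ with $d\triangleq1/(2V)$. The term $2\phi$ gains at least $d/(1+x)-d^2/2-d/(2V)$. The function $g$ gains at least $g'(P+1)\ge g'(P)/4\ge d\,g'(P)$. The gain in $\Psi$ is at most $\mu_1d+\mu_2V$, so $\mu_2V\ge d/(2V)-d^2/2=1/(8V^2)$. For $h\le1/16$, we obtain
\begin{equation}\label{eq:price}
\mu_1\mu_2\ge\frac{(1-2h)h^3}{8(1.08)^3}>h^4 .
\end{equation}

\subsection{Gaussian optimality}

For independent centered inputs, let $A\triangleq X_1+N_1$, $B\triangleq X_2+N_\sigma$, $Y\triangleq X_1+X_2+N_1$, $Z\triangleq X_1+X_2+N_\sigma$, and
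\[
\mathcal F\triangleq\HH(A)+\HH(B)-\HH(Z)+\lambda\big[\HH(Y)-\HH(Z)+\log\sigma\big]-\mu_1\|X_1\|^2-\mu_2\|X_2\|^2 .
\]
By \eqref{eq:nletter} for $\cS=\{1\}$ and $\cS=\{1,2\}$, \eqref{eq:goal} follows if $\mathcal F\le\max(\Psi-\mu_1x-\mu_2y)$.

As before, it suffices to treat finitely supported inputs $U_1,U_2$. Maximize $\mathcal F$ over the inputs $X_l=MU_l+G_l$, where $M$ is a linear map on the span of the supports and $G_1,G_2$ are independent centered Gaussian vectors with arbitrary covariances. The maximum is attained, because $\mathcal F\le\log(1+\|X_1\|^2)+\lambda\log\sigma-\sum_l\mu_l\|X_l\|^2$. We work at a maximum point.

Let $\mathbf e$ be a unit eigenvector of $\E[\rho_Z\rho_Z^T]$. For $W\in\{A,B,Y,Z\}$, define
\[
j_W\triangleq\E(\mathbf e\cdot\rho_W)^2,\quad\zeta_W\triangleq\mathbf e\cdot(W-\rho_W/j_W),\quad u_W\triangleq\E\zeta_W^2=\E(\mathbf e\cdot W)^2-1/j_W .
\]
Let $q_l\triangleq\E(\mathbf e\cdot X_l)^2$ and $q\triangleq q_1+q_2$. Since $j_A\le1$ and $j_B\le h$, we have $u_A\le q_1$ and $u_B\le q_2$.

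Because $\mathbf e$ is an eigenvector, $\E[\zeta_Z\rho_Z]=0$. Hence $\zeta_Z$ is uncorrelated with every $\rho_W$, with $N_1$, and with $N_\sigma$. It follows that
\begin{equation}\label{eq:uz}
u_Z=\E\zeta_A\zeta_Z+\E\zeta_B\zeta_Z=\E\zeta_Y\zeta_Z ,
\end{equation}
and in particular $u_Y\ge u_Z$.

Let $\omega\triangleq(1+\lambda)j_Z-\lambda j_Y\le j_Z\le h$ and $\omega_l\triangleq\mu_l+\omega$. Adding Gaussian noise along $\mathbf e$ to either input cannot increase $\mathcal F$, so $j_A\le\omega_1$ and $j_B\le\omega_2$. Stationarity under a common dilation of the inputs along $\mathbf e$ gives
\begin{align*}
\mu_1q_1+\mu_2q_2&=j_A(q_1-u_A)+j_B(q_2-u_B)+\lambda j_Y(q-u_Y)-(1+\lambda)j_Z(q-u_Z)\\
&\le\omega_1(q_1-u_A)+\omega_2(q_2-u_B)-\omega(q-u_Z).
\end{align*}
That is, $\omega_1u_A+\omega_2u_B\le\omega u_Z$.

Suppose $u_Z>0$. Then $u_A+u_B>0$ by \eqref{eq:uz}, so $\omega>0$. Lemma~\ref{lem:drop}, in its last case, gives $\kappa\in[0,u_Z]$ with
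\[
\E\big(\E[\zeta_Z|A]\big)^2\le\kappa+h^2(u_Z-\kappa),\qquad\E\big(\E[\zeta_Z|B]\big)^2\le u_Z-\kappa .
\]
By \eqref{eq:uz} and Cauchy--Schwarz,
\[
u_Z^2\le u_Z\Big[\kappa\,\frac\omega{\omega_1}+(u_Z-\kappa)\Big(\frac{h^2\omega}{\omega_1}+\frac\omega{\omega_2}\Big)\Big].
\]
The coefficient of $\kappa$ is less than one. So is the coefficient of $u_Z-\kappa$, because $h^2\omega\,\omega_2\le\omega\mu_2+h^4<\mu_2\omega_1$ by \eqref{eq:price}. This is a contradiction, so $u_Z=0$.

Thus $\mathbf e\cdot\rho_Z=j_Z\,\mathbf e\cdot Z$ for each $\mathbf e$ in an orthonormal eigenbasis, and $Z$ has independent Gaussian coordinates in this basis. Bound the entropies of $A$, $B$, and $Y$ by the sums of the Gaussian entropies of their coordinates. Then $\mathcal F$ is at most the average over the basis of $\Psi(q_1,q_2)-\mu_1q_1-\mu_2q_2$, which proves \eqref{eq:goal}.

\begin{thebibliography}{99}
\bibitem{TY} E. Tekin and A. Yener, ``The Gaussian multiple access wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
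\bibitem{CY} R. A. Chou and A. Yener, ``The Gaussian multiple access wiretap channel with selfish transmitters: A coalitional game theory perspective,'' arXiv:2406.04521, 2024.
\bibitem{TY2} E. Tekin and A. Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.
\bibitem{Xu} H. Xu, T. Yang, K.-K. Wong, and G. Caire, ``Achievable regions and precoder designs for the multiple access wiretap channels with confidential and open messages,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~40, 2022.
\bibitem{EU} E. Ekrem and S. Ulukus, ``On the secrecy of multiple access wiretap channel,'' in \emph{Proc. Allerton Conf.}, 2008.
\bibitem{Tang} X. Tang, R. Liu, P. Spasojevi\'c, and H. V. Poor, ``Interference assisted secret communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
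\bibitem{FW} R. Fritschek and G. Wunder, ``On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds,'' arXiv:1712.04274.
\bibitem{HY} X. He and A. Yener, ``Secure degrees of freedom for Gaussian channels with interference: Structured codes outperform Gaussian signaling,'' arXiv:0905.2638.
\bibitem{XU} J. Xie and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.
\bibitem{Cou} T. A. Courtade, ``Strengthening the entropy power inequality,'' arXiv:1602.03033.
\bibitem{MG} M. Madiman and F. Ghassemi, ``Combinatorial entropy power inequalities: A preliminary study of the Stam region,'' arXiv:1704.01177.
\bibitem{Costa} M. H. M. Costa, ``Noisebergs in Z Gaussian interference channels,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2011.
\bibitem{AZ} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.
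\bibitem{Wy} R. Wydaeghe, ``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.
\bibitem{Stam} A. J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, 1959.
\bibitem{ABBN} S. Artstein, K. Ball, F. Barthe, and A. Naor, ``Solution of Shannon's problem on the monotonicity of entropy,'' \emph{J. Amer. Math. Soc.}, vol.~17, 2004.
\bibitem{MB} M. Madiman and A. Barron, ``Generalized entropy power inequalities and monotonicity properties of information,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~7, 2007.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.
\bibitem{Dan} J. M. Danskin, \emph{The Theory of Max-Min}. Springer, 1967.
\bibitem{Frank} A. Frank, ``An algorithm for submodular functions on graphs,'' \emph{Ann. Discrete Math.}, vol.~16, 1982.
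\end{thebibliography}

\end{document}
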